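\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\stat}[2]{\par\bigskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}{\par\noindent{\em Proof.}\enspace}
\newcommand{\eop}{\nobreak\quad$\Box$\par\medbreak}

\begin{document}

\title{Tensor powers of Schur modules\\ and the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kostant conjectured that the tensor square of the irreducible module of
highest weight $\rho$ contains every irreducible module whose highest weight
lies below $2\rho$. This was proved in type $A$ by A.~Berenstein and
A.~Zelevinsky \cite{bz}, and in all types, up to a saturation factor, by
R.~Chiriv\`\i, S.~Kumar and A.~Maffei \cite{ckm}. For other highest weights
the square is usually too small, and one must take higher powers. Their
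asymptotic behaviour was described by K.~Kaveh \cite{ka}, and related
questions on convex hulls of coadjoint orbits were studied by V.~Tsanov
\cite{ts}.

F.~Laytimi and W.~Nahm met the same problem when comparing the positivity of
the Schur powers of a vector bundle \cite{ln1,ln2}. Let $V$ be a complex
vector space of dimension $e$, and let $\lambda,\nu$ be partitions with at
most $e$ parts. Write $\nu\preceq\lambda$ if $|\nu|=|\lambda|$ and
$\nu_1+\cdots+\nu_i\le\lambda_1+\cdots+\lambda_i$ for all $i$. Every
component $S_\nu V$ of $(S_\lambda V)^{\ot N}$ satisfies
$\nu\preceq N\lambda$. The main combinatorial theorem of \cite{ln2} is that
the converse holds beyond some exponent, which depends on $\lambda$. Its
authors suggest in \cite[Remark 2.17]{ln2} that $N\ge e$ should always be
enough. They note that this is true for $e\le3$, and leave open both the
general case and the exponents between $2$ and $e$.

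We prove their conjecture in a more precise form, and we also treat the
intermediate exponents. Call $a_i=\lambda_i-\lambda_{i+1}$, for $1\le i<e$,
the {\em gaps} of $\lambda$.

\stat{Theorem A}{Suppose that $N>\max(i,e-i)$ for every $i$ such that
$a_i\ne0$. Then
$$S_\nu V\subset(S_\lambda V)^{\ot N}\quad\Longleftrightarrow\quad
\nu\preceq N\lambda .$$
In particular, this holds for every $\lambda$ when $N\ge e$.}

When the gaps have comparable sizes, the exponent can be bounded
independently of the dimension.

\stat{Theorem B}{The same equivalence holds, for any $e$, if $N\ge2$ and
$$\max_i a_i\le\binom N2\min_i a_i .$$}

For $N=2$ the hypothesis says that all gaps are equal, and we recover
Kostant's conjecture in type $A$. For $N=3$ the gaps may already vary by a
factor $3$.

\medskip
Both theorems follow from an exact criterion. Say that $\lambda$ is
{\em $N$-full} if, for every integer $k\ge1$, the module
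$(S_{k\lambda}V)^{\ot N}$ contains all the $S_\nu V$ with
$\nu\preceq Nk\lambda$. A {\em segment} of $\lambda$ of length $m$ is a
sequence $\mu=(\lambda_{p+1},\ldots,\lambda_{p+m})$ with $0\le p\le e-m$.
Suppose that $m=r+s$ with $r,s\ge1$, and let $\alpha$ be a partition with at
most $r$ parts, none larger than $s$. Denote by $\sigma_\alpha$ the
corresponding Schubert class, of codimension $|\alpha|$, on the Grassmannian
of $r$-dimensional subspaces of $\CC^m$. Put
$$\mu[\alpha]=\sum_{x=1}^r\mu_{s+x-\alpha_x}.$$

\stat{Theorem C}{The partition $\lambda$ is $N$-full if and only if
\begin{equation}\label{crit}
\mu[\alpha]\le\frac rm\,|\mu|
\end{equation}
for every segment $\mu$, every decomposition $m=r+s$ of its length, and every
$\alpha$ such that $\sigma_\alpha^N\ne0$.}

For example, take $m=N+1$ and $\alpha=(1)$, with $r=1$ or $r=N$. In terms of
the gaps $b_1,\ldots,b_N$ of $\mu$, we obtain the necessary conditions
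$$b_N\le\sum_{j=1}^{N-1}j\,b_j,\qquad\quad
b_1\le\sum_{j=1}^{N-1}j\,b_{N+1-j}.$$
They show that our bounds are sharp. A partition whose only non-zero gap is
$a_i$ is not $N$-full when $N\le\max(i,e-i)$. Likewise, when $e>N$, the
constant $\binom N2$ of Theorem B cannot be increased.

For large exponents no Schubert calculus is left in the criterion.

\stat{Corollary D}{Suppose that $e\le2N-2$. Then $\lambda$ is $N$-full if and
only if every segment $\mu$ of length $m>N$ satisfies
$$\frac{\mu_N+\cdots+\mu_{m-1}}{m-N}\;\le\;\frac{|\mu|}m\;\le\;
\frac{\mu_2+\cdots+\mu_{m-N+1}}{m-N}.$$}

Theorem C and Corollary D concern all the multiples of $\lambda$ at once. A
single small partition can do better: $V^{\ot N}$ contains every $S_\nu V$
with $|\nu|=N$, whatever $N$ is.

Section 2 contains the proofs. They rest on Klyachko's stability criterion and
on the saturation theorem of Knutson and Tao, followed by two estimates on the
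boundary of a Young diagram. Section 3 gives consequences for vector bundles.

\section{Proof of the theorems}

\subsection{Reduction to segments}

We use three known facts about tensor products.

\begin{itemize}
\item[(a)] {\em Additivity.} If $S_\nu V\subset(S_\lambda V)^{\ot N}$ and
$S_{\nu'}V\subset(S_{\lambda'}V)^{\ot N}$, then
$S_{\nu+\nu'}V\subset(S_{\lambda+\lambda'}V)^{\ot N}$. Indeed, one can
multiply highest weight vectors, seen as sections of line bundles on a product
of $N$ flag varieties.

\item[(b)] {\em Saturation.} If $\lambda,\nu$ are partitions and
$S_{k\nu}V\subset(S_{k\lambda}V)^{\ot N}$ for some $k\ge1$, then
$S_\nu V\subset(S_\lambda V)^{\ot N}$. This is the theorem of \cite{kt}; see
\cite{be2,fu} for an arbitrary number of factors.

\item[(c)] {\em Factorization.} Cut $\{1,\ldots,e\}$ into intervals, and write
$\lambda_B,\nu_B$ for the restrictions of $\lambda,\nu$ to one of these
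intervals $B$. Suppose that $|\nu_B|=N|\lambda_B|$ for every $B$. Then
$S_\nu V\subset(S_\lambda V)^{\ot N}$ if and only if
$S_{\nu_B}\CC^B\subset(S_{\lambda_B}\CC^B)^{\ot N}$ for every $B$.
\end{itemize}

To see (c), consider the sum of those weight spaces of
$(S_\lambda V)^{\ot N}$ whose weights have sum $N|\lambda_B|$ on each $B$. As
a module over the block diagonal subgroup, it is
$\bigotimes_B(S_{\lambda_B}\CC^B)^{\ot N}$. It is killed by the positive root
vectors lying outside the blocks. Its highest weight vectors for the subgroup
are therefore highest weight vectors for $GL(V)$, and conversely.

Call a sequence $\mu_1\ge\cdots\ge\mu_m\ge0$ of integers {\em $N$-balanced} if
$(S_{k\mu}\CC^m)^{\ot N}$ has a non-zero $SL_m$-invariant for some $k\ge1$.
The next lemma uses the vertices of the polytope of dominated weights, which
are described in \cite{ckm} for $2\rho$ and in \cite{bjk,ln1} in general. We
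include the short argument.

\stat{Lemma E}{The partition $\lambda$ is $N$-full if and only if all its
segments are $N$-balanced.}

\pf For a subdivision ${\cal B}$ of $\{1,\ldots,e\}$ into intervals, let
$\lambda^{\cal B}$ be obtained by replacing $\lambda$, on each interval, by
its mean on that interval. This vector is non-increasing, and
$\lambda^{\cal B}\preceq\lambda$. Choose $k$ so that $k\lambda^{\cal B}$ is
integral. If $\lambda$ is $N$-full, then (c), applied to $k\lambda$ and
$\nu=Nk\lambda^{\cal B}$, shows that the segments cut out by ${\cal B}$ are
$N$-balanced. Every segment arises in this way.

For the converse, we first check that the polytope $P(\lambda)$ of
non-increasing real vectors $\nu\preceq\lambda$ is the convex hull of the
$\lambda^{\cal B}$. Inside the hyperplane $|\nu|=|\lambda|$, it is defined by
two inequalities for each $i<e$:
$$\nu_i\ge\nu_{i+1},\qquad
\nu_1+\cdots+\nu_i\le\lambda_1+\cdots+\lambda_i .$$
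Suppose that $\lambda$ is a strictly decreasing real vector. If the second
inequality is an equality, then
$\nu_i\ge\lambda_i>\lambda_{i+1}\ge\nu_{i+1}$, so the first one is strict. At
a vertex at least $e-1$ equalities hold, hence exactly one for each $i$. The
vertex is then some $\lambda^{\cal B}$. For arbitrary $\lambda$, put
$\rho=(e-1,\ldots,0)$, apply this to
$\nu+\varepsilon\rho\in P(\lambda+\varepsilon\rho)$, and let $\varepsilon$
tend to zero.

Now let $\Pi$ be the set of rational vectors $\nu$ such that, for some
$k\ge1$, the vector $k\nu$ is a partition and
$S_{k\nu}V\subset(S_{k\lambda}V)^{\ot N}$. By (a), it is closed under rational
convex combinations. Suppose that all segments are $N$-balanced. By (a) the
same $k$ can be used for all of them, and by (c) every $N\lambda^{\cal B}$
lies in $\Pi$. So $\Pi$ contains every rational point of $P(N\lambda)$. By
(b), $\lambda$ is $N$-full. \eop

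\subsection{Products of flag varieties}

Let $\mu$ have length $m$ and gaps $b_1,\ldots,b_{m-1}$. For a complete flag
$F$ of $\CC^m$ and a subspace $U$, put
$$\mu(U,F)=\mu_m\dim U+\sum_{i=1}^{m-1}b_i\dim(U\cap F_i).$$
This is the sum of the $\mu_i$ over the indices where $\dim(U\cap F_i)$ jumps.
The Schubert variety $\Omega_\alpha(F)$ is defined by the conditions
$\dim(U\cap F_{s+x-\alpha_x})\ge x$. Thus $\mu(U,F)\ge\mu[\alpha]$ on
$\Omega_\alpha(F)$, with equality on its open cell.

An $N$-tuple of flags $(F^1,\ldots,F^N)$ is {\em semistable} if
$$\theta(U):=\sum_{j=1}^N\mu(U,F^j)-\frac{N|\mu|}m\dim U\le0$$
for every subspace $U$. Klyachko's criterion \cite{kl,fu}, a consequence of
the Borel--Weil theorem and the Hilbert--Mumford criterion, states that $\mu$
is $N$-balanced if and only if a semistable $N$-tuple exists.

Since our $N$ weights are equal, we only need to test subspaces that have the
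same position with respect to all the flags. The use of a canonical
destabilizing subspace in this setting is due to P.~Belkale \cite{be1}, and
reductions of Horn's inequalities for repeated spectra appear in \cite{me}.

\stat{Lemma F}{The sequence $\mu$ is $N$-balanced if and only if
{\rm(\ref{crit})} holds whenever $\sigma_\alpha^N\ne0$.}

\pf If $\sigma_\alpha^N\ne0$, the varieties $\Omega_\alpha(F^j)$ have a common
point $U$ for every choice of the flags. For a semistable choice,
$N(\mu[\alpha]-r|\mu|/m)\le\theta(U)\le0$.

Conversely, suppose that no $N$-tuple is semistable. Since $b_i\ge0$, we have
$$\theta(U+U')+\theta(U\cap U')\ge\theta(U)+\theta(U').$$
A sum of subspaces maximizing $\theta$ thus maximizes $\theta$, so there is a
unique largest such subspace $U$. It is proper and non-zero, because
$\theta(U)>0=\theta(0)=\theta(\CC^m)$. Attach to the $N$-tuple its type
$(r;\alpha^1,\ldots,\alpha^N)$, where $r=\dim U$ and $U$ lies in the open cell
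of $\Omega_{\alpha^j}(F^j)$.

The types divide the irreducible variety of $N$-tuples into finitely many
constructible sets, and exactly one of these is dense. Permuting the flags
does not change $U$. The dense type is therefore invariant under permutations,
so it has the form $(r;\alpha,\ldots,\alpha)$. Then $N$ general translates of
$\Omega_\alpha$ meet, and $\sigma_\alpha^N\ne0$ by Kleiman's transversality
theorem. Finally $N(\mu[\alpha]-r|\mu|/m)=\theta(U)>0$, so (\ref{crit}) fails.
\eop

Lemmas E and F prove Theorem C.

\subsection{The boundary of the diagram}

If $\sigma_\alpha^N\ne0$, then for dimension reasons
\begin{equation}\label{dim}
N|\alpha|\le rs .
\end{equation}
This is the only property of $\alpha$ that we assume in this subsection.

For $0\le i\le m$, let $x_i$ be the number of indices $x$ with
$s+x-\alpha_x\le i$, and let $y_i=s-i+x_i$. The points $(x_i,y_i)$ form a
lattice path from $(0,s)$ to $(r,0)$, which follows the boundary of the
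diagram of $\alpha$. Its horizontal steps start at the points
$(x-1,\alpha_x)$, for $1\le x\le r$. Its vertical steps start at the points
$(\alpha^*_y,y)$, for $1\le y\le s$, where $\alpha^*$ is the conjugate
partition. The diagram contains an $x_i\times y_i$ rectangle, so
$Nx_iy_i\le rs$.

Define the {\em height} of the $i$-th point by
$$h_i=\frac{x_i}r+\frac{y_i}s-1 .$$
Then $h_0=h_m=0$ and $x_i-ir/m=(rs/m)h_i$. Summation by parts gives
\begin{equation}\label{abel}
\mu[\alpha]-\frac rm|\mu|=\frac{rs}m\sum_{i=1}^{m-1}b_ih_i .
\end{equation}
For $\mu=(m-1,\ldots,0)$ the left hand side equals $|\alpha|-rs/2$. Hence
\begin{equation}\label{total}
\sum_ih_i\le m\Big(\frac1N-\frac12\Big).
\end{equation}
Replacing $(r,s,\alpha)$ by $(s,r,\alpha^*)$ reverses the sequence of heights.
Our first estimate says where positive heights can occur.

\stat{Lemma G}{If $h_i>0$, then $N\le\max(i,m-i)$ and $N\le\max(r,s)$.}

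\pf Write $x=x_i$, $y=y_i$, $x'=r-x$ and $y'=s-y$. Then $i=x+y'$,
$m-i=x'+y$, and $rs\,h_i=xy-x'y'$. So $xy>x'y'$. In particular $x,y\ge1$, and
$$N\le\frac{rs}{xy}=1+\frac{x'}x+\frac{y'}y+\frac{x'y'}{xy}<2+x'+y'.$$
Thus $N\le1+x'+y'$. Moreover $x'<x$ or $y'<y$. In the first case $N\le i$, and
in the second case $N\le m-i$.

For the other assertion we may assume that $r\le s$. Then $h_i>0$ implies
$x+y>r$. Hence $xy\ge x+y-1\ge r$, and $N\le rs/(xy)\le s$. \eop

Our second estimate bounds the sum of the positive heights.

\stat{Lemma H}{One has
$\displaystyle\sum_i\max(h_i,0)\le\frac m{N(N+1)}$.}

\pf We begin with a linear inequality. Let
$1\ge\xi_1\ge\cdots\ge\xi_n\ge0$, and let $T\subset\{1,\ldots,n\}$ have $p$
elements. Then
\begin{equation}\label{lin}
\sum_{t\in T}(n\xi_t+t-n)\le p\sum_{t=1}^n\xi_t-\binom p2 .
\end{equation}
Both sides are affine in $\xi$, so it is enough to check this at the vertices
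of the simplex in which $\xi$ varies. At such a vertex, $\xi$ consists of $j$
ones followed by zeros. Suppose that $T$ has $p_1$ elements in
$\{1,\ldots,j\}$ and $p_2$ other elements. The left hand side is at most
$p_1j-\binom{p_1}2-\binom{p_2}2$. The right hand side exceeds this number by
$p_2(j-p_1)\ge0$, which proves (\ref{lin}).

We may assume that $r\le s$ and that some height is positive. Then $s\ge N$ by
Lemma G. Each point of positive height is the origin of exactly one step. Let
$p$ of these steps be vertical and $q$ horizontal, and let $H_v$ and $H_h$ be
the corresponding sums of heights.

The height $h$ of $(\alpha^*_y,y)$ satisfies $sh=s\xi_y+y-s$, where
$\xi_y=\alpha^*_y/r$. The height $h$ of $(x-1,\alpha_x)$ satisfies
$rh=r\eta_x+x-r-1$, where $\eta_x=\alpha_x/s$. By (\ref{dim}) we have
$\sum\xi_y\le s/N$ and $\sum\eta_x\le r/N$. Applying (\ref{lin}) to $\xi$ and
to $\eta$, we get
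$$sH_v\le\frac{ps}N-\binom p2,\qquad rH_h\le\frac{qr}N-\binom{q+1}2 .$$
We claim that
$$\frac{ps}N-\binom p2\le\frac{s(s+1)}{N(N+1)},\qquad
\frac{qr}N-\binom{q+1}2\le\frac{r(r-1)}{N(N+1)} .$$
For $p=1$, the first inequality is just $s\ge N$. In all other cases, we need
the non-negativity of the integers
$$s^2-\big(p(N+1)-1\big)s+\binom p2N(N+1),$$
$$r^2-\big(q(N+1)+1\big)r+\binom{q+1}2N(N+1).$$
As monic quadratic polynomials in $s$ and $r$, they have discriminants
$$1-p(p-2)(N^2-1)\quad\hbox{and}\quad1-q(q+2)(N^2-1).$$
These are at most $1$ when $p\ne1$ and $q\ge0$. The two integers are then at
least $-1/4$, hence non-negative. This proves the claim, and
$$H_v+H_h\le\frac{(s+1)+(r-1)}{N(N+1)}=\frac m{N(N+1)},$$
as required. \eop

\subsection{End of the proofs}

By Theorem C and (\ref{abel}), in order to prove that $\lambda$ is $N$-full it
suffices to show that $\sum b_ih_i\le0$, for every segment
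$\mu=(\lambda_{p+1},\ldots,\lambda_{p+m})$ and every $\alpha$ satisfying
(\ref{dim}).

\medskip\noindent{\bf Proof of Theorem A.} If $b_i=a_{p+i}$ is non-zero, then
$$N>\max(p+i,e-p-i)\ge\max(i,m-i).$$
Hence $h_i\le0$ by Lemma G, and no term of the sum is positive. \eop

\noindent{\bf Proof of Theorem B.} Let $a=\min a_i$. The hypothesis gives
$$0\le b_i-a\le\Big(\binom N2-1\Big)a=\frac{(N-2)(N+1)}2\,a .$$
By (\ref{total}) and Lemma H,
$$\sum_ib_ih_i=a\sum_ih_i+\sum_i(b_i-a)h_i
\le am\Big(\frac1N-\frac12\Big)+am\,\frac{N-2}{2N}=0 .$$
So $\lambda$ is $N$-full. \eop

\noindent{\bf Proof of Corollary D.} The two inequalities are the cases $s=N$,
$\alpha=(1^r)$ and $r=N$, $\alpha=(s)$ of (\ref{crit}). In both cases
$\sigma_\alpha^N$ is the class of a point, so they are necessary.

Conversely, assume them, and consider an $\alpha$ whose path has a point
$(x,y)$ of positive height. Reversing the gaps of $\mu$ exchanges the two
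inequalities, so we may assume that $r\le s$. Then $s\ge N$ by Lemma G, and
$r\le e-N\le N-2$. If $x<r$, then $r\ge2$ and $y>s(r-x)/r$, so
$$\frac{rs}N\ge xy>\frac{s\,x(r-x)}r\ge\frac{s(r-1)}r .$$
This gives $N<r^2/(r-1)\le r+2$, a contradiction. Hence $x=r$, and
$\alpha_r\ge y\ge1$.

Remove the first column of $\alpha$, and call the result $\alpha'$. Then
$N|\alpha'|\le r(s-N)$. Since $r\le N$, no part of $\alpha'$ exceeds $s-N$.
Let $\mu'=(\mu_N,\ldots,\mu_{m-1})$, which has length $m-N<N$. We have
$$\mu[\alpha]=\mu'[\alpha']\le\frac r{m-N}\,|\mu'|\le\frac rm\,|\mu| .$$
The first inequality is an equality if $s=N$. Otherwise it follows from
(\ref{abel}), because the path of $\alpha'$ has no positive height, by
Lemma G. The second inequality is our hypothesis. \eop

\section{An application to vector bundles}

Let $E$ be a vector bundle of rank $e$ on a complex projective manifold $X$.
Laytimi and Nahm showed that ampleness, nefness, semiampleness and
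$k$-ampleness pass from $S_\lambda E$ to $S_\mu E$ when $\mu\preceq\lambda$
\cite{ln1,ln2}. These properties can be tested on any tensor power, so the
size of the exponent does not matter for them. It does matter for global
generation and for the vanishing of cohomology, where Theorems A and B give
effective statements.

\stat{Theorem I}{Suppose that $N\ge e$, or more generally that $\lambda$ is
$N$-full, and let $\nu\preceq N\lambda$.
\begin{itemize}
\item If $S_\lambda E$ is globally generated, so is $S_\nu E$.
\item If $S_\lambda E$ has a Griffiths positive metric, so does $S_\nu E$.
\item If $S_\lambda E$ has a Nakano positive metric, then
$H^q(X,K_X\ot S_\nu E)=0$ for all $q>0$.
\end{itemize}}

The metric on $S_\lambda E$ is not assumed to come from a metric on $E$.

\medskip\pf Since $S_\nu V$ is a direct summand of $(S_\lambda V)^{\ot N}$,
the bundle $S_\nu E$ is a direct summand of $(S_\lambda E)^{\ot N}$. Global
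generation and Griffiths positivity are preserved by tensor products and by
quotients. Nakano positivity is preserved by tensor products. In the third
case, Nakano's vanishing theorem thus applies to
$K_X\ot(S_\lambda E)^{\ot N}$, and the vanishing passes to its direct summands.
\eop

Every component of $(S_\mu E)^{\ot N}$ is some $S_\nu E$ with
$\nu\preceq N\mu$, and every component of $E^{\ot kN}$ is some $S_\nu E$ with
$\nu\preceq(kN)$. This gives the following.

\stat{Corollary J}{Let $N\ge e$. If $S_\lambda E$ is globally generated and
$\mu\preceq\lambda$, then $(S_\mu E)^{\ot N}$ is globally generated. If $S^kE$
is globally generated, so is $E^{\ot kN}$.}

\end{document}
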